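\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{definition}[lemma]{Definition}
\numberwithin{equation}{section}

\newcommand{\Eb}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Hb}{\mathbb{H}}
\newcommand{\Qb}{\mathbb{Q}}
\newcommand{\Tb}{\mathbb{T}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\LL}{\Lambda}
\newcommand{\s}{\sigma}
\newcommand{\hf}{\frac12}

\begin{document}

\title[Fractionally dissipated primitive equations]
{A fixed point proof of local well-posedness for the fractionally dissipated primitive equations with transport noise}
\author{Claude}
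\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the local well-posedness in $H^\s$, $\s>3$, of the three-dimensional primitive equations with dissipation $(-\Delta)^{s/2}$ and Stratonovich transport noise, due to Hu, Lin and Liu. Their hypotheses are unchanged: the data are arbitrary for $s\in(1,2)$ and small for $s=1$. One commutator identity gives a linear estimate, and the contraction principle then gives the solution on the original probability space. For $s>1$ the solution is global or its norm blows up. For $s=1$ we construct an inextensible solution, which is global with high probability for sufficiently small data. The blow-up alternative for $s=1$ is part of the original statement but is not verified in the original argument, and we do not prove it.
\end{abstract}

\maketitle

\section{Introduction}

This paper gives a short construction of pathwise solutions to the primitive equations (PE) with fractional dissipation and transport noise on $\Tb^3=\mathbb R^3/\mathbb Z^3$:
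\begin{equation}\label{PE}
\begin{split}
&dV+(V\cdot\nabla_hV+w\partial_zV+f_0V^\perp+\nabla_hp+\LL^sV)\,dt=\sum_{k\ge1}(\nabla_h\widetilde p_k+b_k\cdot\nabla V)\circ dW^k,\\
&\partial_zp=\partial_z\widetilde p_k=0,\qquad \nabla_h\cdot V+\partial_zw=0.
\end{split}
\end{equation}
The horizontal velocity $V$ is even in $z$ and the vertical velocity $w$ is odd. We write $\nabla_h=(\partial_{x_1},\partial_{x_2})$ and $\LL=(-\Delta)^{1/2}$, and take $s\in[1,2)$ and $f_0\in\mathbb R$. The unknowns $p,\widetilde p_k$ are pressures, the $b_k$ are given divergence-free fields, and the $W^k$ are independent Brownian motions.

With full viscosity, the PE have global strong solutions \cite{CT}, and this remains true with transport noise \cite{BS,AHHS}. Without viscosity they are ill-posed in Sobolev spaces \cite{Ren,HN}. For the deterministic two-dimensional problem with fractional horizontal dissipation, Abdo, Lin and Tan \cite{ALT} located the transition at $s=1$; see \cite{TY,LT} for subsequent global results.

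The local theory of \eqref{PE} is due to Hu, Lin and Liu \cite{HLL}, whose proof is the only one we know. They bound the noise terms by a series of commutator estimates, obtain martingale solutions of a cutoff system by compactness, and recover continuity in time by mollification. They then prove uniqueness with a double cutoff and apply the Yamada--Watanabe theorem.

\medskip
\noindent\textbf{Difficulties and main ideas.}
Both the nonlinearity and the noise cost half a derivative in the energy estimate. Three observations allow us to handle this loss briefly.

First, let $\Pc$ be the hydrostatic Leray projection, $B=b\cdot\nabla$ and $G=\Pc B$. In the $H^r$ energy balance, the It\^o corrector and the quadratic variation add up to a single term:
\[
\langle G^2V,V\rangle_r+\|GV\|_r^2=\langle GV,[\LL^{2r},B]V\rangle .
\]
For $s>1$ it is enough to bound this one commutator, and $\Pc$ need not be commuted with $B$. For $s=1$ a further cancellation is needed. By density, it has to be checked only when $b$ is a trigonometric polynomial, where it follows from Taylor's formula.

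Second, we truncate the nonlinearity by projecting its argument onto a ball of $H^\s$. The truncated map is globally Lipschitz from $H^\s$ to $H^{\s-1}$ and has linear growth from $H^{\s+\hf}$ to $H^{\s-\hf}$. The linear equation regains exactly one derivative. Picard iteration is therefore bounded in $L^2_{\omega,t}H^{\s+\hf}$ and contracts in $L^2_{\omega,t}H^\s$, and the same contraction gives uniqueness.

Third, continuity in time is needed only for the linear equation, where it follows by approximating the data.

The ingredients have precedents. From \cite{HLL} we take the half-derivative bound on the noise terms, the role of $\partial_zb_k^h$, and the idea of comparing solutions in $H^{\s-\hf}$. Lemma~\ref{l.Q} is a variant of their estimate of $[\Pc,B]$. Cancellations between the corrector and the quadratic variation are well known \cite{GGK,CFH,TW}. Boundedness in a high norm with contraction in a low norm is Kato's method \cite{Kato}. Linear estimates followed by truncation and a fixed point are used for parabolic stochastic equations in \cite{AV}, and for $s=2$ in \cite{AHHS}. The weak limit of Galerkin approximations goes back to the variational theory \cite{KR}. No result of \cite{HLL} is used below. Beyond basic stochastic calculus, we quote only It\^o's formula for the square of a norm.

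\medskip
\noindent\textbf{Organization of the paper.}
Section~\ref{s.prelim} fixes the setting and states the theorem, and Section~\ref{s.proof} proves it. Section~\ref{s.crit} discusses the one clause of the statement in \cite{HLL} that we do not obtain, namely the blow-up alternative for $s=1$. Appendix~\ref{s.aux} contains the product estimates and It\^o's formula, and Appendix~\ref{s.comm} contains the commutator estimates.

\section{Preliminaries and the main result}\label{s.prelim}

Throughout, $\s>3$ is fixed. Constants $C_\s$ depend only on $\s$. Constants $C$ may also depend on $s$, on the noise and on the parameters $\nu,\varepsilon$ below.

\subsection{Functional settings}
Frequencies $j,l,p,q$ range over $2\pi\mathbb Z^3\setminus\{0\}$. Let $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ be the norm and inner product of $L^2(\Tb^3)$, and for $r\in\mathbb R$ put
\[
\|f\|_r^2=\sum_j|j|^{2r}|\widehat f_j|^2,\qquad \langle f,g\rangle_r=\langle\LL^rf,\LL^rg\rangle .
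\]
On functions with zero mean this is an equivalent $H^r$ norm, and it increases with $r$. We denote by $P_n$ the projection onto the frequencies $|j|\le n$, and by $\overline f=\int_0^1f\,dz$ the vertical average. Set
\[
\Hb=\{V\in L^2(\Tb^3;\mathbb R^2): V\text{ is even in }z,\ \textstyle\int_{\Tb^3}V=0,\ \nabla_h\cdot\overline V=0\},\qquad \Hb^r=\Hb\cap H^r,
\]
and
\[
\Qb\varphi=\nabla_h\Delta_h^{-1}\nabla_h\cdot\overline\varphi,\qquad \Pc=I-\Qb .
\]
Both $\Pc$ and $\Qb$ are orthogonal projections and Fourier multipliers. Moreover, $\Pc$ maps even fields with zero mean onto $\Hb$.

\subsection{Assumptions on the noise}
The Brownian motions are given on a stochastic basis $(\Omega,\Fc,(\Fc_t)_{t\ge0},\Pb)$ with the usual conditions. Each $b_k=(b_k^h,b_k^3)$ is divergence-free with zero mean, $b_k^h$ is even in $z$, and $b_k^3$ is odd. We always assume that
\begin{equation}\label{e.b}
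\sum_k\|b_k\|_{\s+3}^2<\infty .
\end{equation}
For $s=1$ we also require smallness of
\[
\delta(b):=\sum_k\|b_k\|_{\s+3}\|\partial_zb_k^h\|_{\s-\frac32}.
\]

\subsection{Notion of solutions}
Define $B_k=b_k\cdot\nabla$, $G_k=\Pc B_k$, and
\[
Q(U,V)=U\cdot\nabla_hV-\Big(\int_0^z\nabla_h\cdot U\Big)\partial_zV,\qquad
\Lc V=-\LL^sV-f_0\Pc V^\perp+\hf\sum_kG_k^2V.
\]
By \eqref{e.b} and \eqref{e.B}, the operators
\begin{equation}\label{e.map}
\Lc:\Hb^{m+2}\to\Hb^m,\qquad (G_k)_{k\ge1}:\Hb^{m+1}\to\ell^2(\Hb^m)\qquad(0\le m\le\s)
\end{equation}
are bounded. As in \cite{HLL}, system \eqref{PE} is understood in its projected It\^o form
\begin{equation}\label{e.ito}
dV=\big[\Lc V-\Pc Q(V,V)\big]dt+\sum_kG_kV\,dW^k,\qquad V(0)=V_0 .
\end{equation}
We say that an equation holds on $[0,\eta]$ if its integral form, stopped at $\eta$, holds in $\Hb$ for all times, almost surely. Stopping times may be infinite.

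\begin{definition}\label{d.sol}
Let $V_0\in L^2(\Omega;\Hb^\s)$ be $\Fc_0$-measurable.
\begin{enumerate}
\item A \emph{local pathwise solution} is a pair $(V,\eta)$ such that $\eta>0$ is a stopping time, $V(\cdot\wedge\eta)$ is adapted and continuous in $\Hb^\s$, $\Eb\sup_{t\ge0}\|V(t\wedge\eta)\|_\s^2<\infty$, and \eqref{e.ito} holds on $[0,\eta]$.
\item Let $(V,\eta_n)$, $n\ge1$, be local pathwise solutions with $\eta_n\uparrow\xi$. The triple $(V,(\eta_n),\xi)$ is \emph{maximal} if, for every $n$,
\begin{equation}\label{e.blow}
\sup_{t\in[0,\eta_n]}\|V(t)\|_\s\ge n\quad\text{on }\{\xi<\infty\}.
\end{equation}
It is \emph{inextensible} if $\eta\le\xi$ a.s.\ for every local pathwise solution $(U,\eta)$ that agrees with $V$ on $[0,\eta\wedge\xi)$.
\end{enumerate}
\end{definition}

Local and maximal solutions are those of \cite{HLL}.

\subsection{Main result}

\begin{theorem}\label{t.main}
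Let $\s>3$, assume \eqref{e.b}, and let $V_0\in L^2(\Omega;\Hb^\s)$ be $\Fc_0$-measurable.
\begin{enumerate}
\item If $s\in(1,2)$, then \eqref{e.ito} has a maximal pathwise solution $(V,(\eta_n),\xi)$. Every local pathwise solution $(U,\eta)$ satisfies $\eta\le\xi$ and $U=V$ on $[0,\eta]$.
\item There are $\delta_0,\rho>0$, depending only on $\s$, with the following property. If $s=1$, $\delta(b)\le\delta_0$ and $\|V_0\|_\s<\rho$ a.s., then \eqref{e.ito} has an inextensible pathwise solution $(V,(\eta_n),\xi)$ with $\|V(\eta_1)\|_\s=\rho$ on $\{\eta_1<\infty\}$. Every local pathwise solution $(U,\eta)$ satisfies $U=V$ on $[0,\eta\wedge\eta_1]$.
\end{enumerate}
\end{theorem}

The statement in \cite{HLL} also asserts \eqref{e.blow} for $s=1$. Section~\ref{s.crit} explains why neither their argument nor ours gives this.

\section{Proof of the main result}\label{s.proof}

We solve the linear system, then a cutoff system, and finally remove the cutoff. The two regimes differ only in the amount of dissipation available at order one. Call $\nu>0$ \emph{admissible} if either $s>1$, or $s=1$, $\nu=\hf$ and $\delta(b)\le\delta_0$. The constant $\delta_0$ is chosen in the next proof.

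\subsection{Analysis of the linear system}

\begin{proposition}\label{p.coer}
For every admissible $\nu$ there is $\lambda>0$ such that, for $r\in\{\s-\hf,\s,\s+\hf\}$ and $V\in\Hb^{r+1}$,
\begin{align}
2\langle\Lc V,V\rangle_r+\sum_k\|G_kV\|_r^2&\le-2\nu\|V\|_{r+\hf}^2+\lambda\|V\|_r^2,\label{e.coer}\\
\sum_k\langle G_kV,V\rangle_r^2&\le C\|V\|_r^2\|V\|_{r+\hf}^2.\label{e.qv}
\end{align}
Here $\langle\Lc V,V\rangle_r$ means $\langle\LL^{r-1}\Lc V,\LL^{r+1}V\rangle$.
\end{proposition}

\begin{proof}
By \eqref{e.map} and density, we may take $V$ to be a trigonometric polynomial. Put $K_k=[\LL^{2r},B_k]=\LL^{2r}B_k-B_k\LL^{2r}$. Since $B_k$ is skew-symmetric and $\Pc$ is an orthogonal projection commuting with $\LL$,
\[
\langle G_k^2V,V\rangle_r=-\langle G_kV,B_k\LL^{2r}V\rangle,\qquad
\|G_kV\|_r^2=\langle G_kV,\LL^{2r}B_kV\rangle,
\]
and $2\langle G_kV,V\rangle_r=\langle K_kV,V\rangle$. The last identity and Lemma~\ref{l.K} give \eqref{e.qv}. The Coriolis term is orthogonal to $V$ in $\Hb^r$. Hence the first two identities give
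\[
2\langle\Lc V,V\rangle_r+\sum_k\|G_kV\|_r^2=-2\|V\|_{r+\frac s2}^2+S,\qquad S:=\sum_k\langle G_kV,K_kV\rangle .
\]

Let $s>1$. By \eqref{e.B} and Lemma~\ref{l.K},
\[
S\le\sum_k\|B_kV\|_{r-\hf}\|K_kV\|_{\hf-r}\le C\|V\|_{r+\hf}^2 .
\]
This proves \eqref{e.coer}, because $(C+2\nu)|j|\le2|j|^s+\lambda$ for all $j$ when $\lambda$ is large.

Let $s=1$, and write $G_k=B_k-\Qb B_k$. We apply Lemma~\ref{l.KK} to the first part, and Lemmas~\ref{l.K} and \ref{l.Q} to the second:
\[
S\le\Big(\frac14+C_\s\delta(b)\Big)\|V\|_{r+\hf}^2+C\|V\|_r\|V\|_{r+\hf}+C\|V\|_r^2 .
\]
With $\delta_0=1/(2C_\s)$, Young's inequality gives $S\le\|V\|_{r+\hf}^2+\lambda\|V\|_r^2$. This is \eqref{e.coer} with $\nu=\hf$.
\end{proof}

Fix such a pair $\nu,\lambda$. Let $X^m$ be the Hilbert space of progressively measurable $\Hb^m$-valued processes with
\[
\|f\|_{X^m}^2:=\Eb\int_0^\infty e^{-\lambda t}\|f(t)\|_m^2\,dt<\infty .
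\]
Consider the linear system
\begin{equation}\label{e.lin}
dV=(\Lc V+f)\,dt+\sum_kG_kV\,dW^k,\qquad V(0)=V_0 .
\end{equation}
If $V$ is an adapted solution on $[0,\tau]$ that is continuous in $\Hb^2$, then It\^o's formula applies in $\Hb$. Since $\langle G_kV,V\rangle=0$ and $\langle G_k^2V,V\rangle=-\|G_kV\|^2$, it reads
\begin{equation}\label{e.L2}
d\|V\|^2+2\|V\|_{\frac s2}^2\,dt=2\langle f,V\rangle\,dt .
\end{equation}
Applied to a difference, \eqref{e.L2} shows that such solutions are unique on $[0,\tau]$, for any stopping time $\tau$.

\begin{proposition}\label{p.lin}
Let $r\in\{\s-\hf,\s\}$, let $V_0\in L^2(\Omega;\Hb^r)$ be $\Fc_0$-measurable, and let $f\in X^{r-\hf}$. Then \eqref{e.lin} has a unique adapted solution on $[0,\infty)$ that is continuous in $\Hb^r$. It satisfies
\begin{equation}\label{e.est}
\nu\|V\|_{X^{r+\hf}}^2\le A,\qquad \Eb\sup_{t\ge0}e^{-\lambda t}\|V(t)\|_r^2\le CA,
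\end{equation}
where $A=\Eb\|V_0\|_r^2+\nu^{-1}\|f\|_{X^{r-\hf}}^2$.
\end{proposition}

\begin{proof}
In the first two steps we assume that $V_0\in L^2(\Omega;\Hb^{\s+\hf})$ and $f\in X^\s$.

\smallskip
\noindent\textbf{Step 1: Galerkin approximation.} Write \eqref{e.lin} as $V=\mathcal I(V)$, where
\[
\mathcal I(V)(t)=V_0+\int_0^t(\Lc V+f)\,du+\sum_k\int_0^tG_kV\,dW^k .
\]
The equation $V_n=P_n\mathcal I(V_n)$ is a linear stochastic differential equation in the finite-dimensional space $P_n\Hb$. It has a global solution, whose supremum over each bounded time interval is square integrable.

Let $r$ be any of the three exponents in Proposition~\ref{p.coer}. We use It\^o's formula, the bound $\|P_nG_kV_n\|_r\le\|G_kV_n\|_r$, estimate \eqref{e.coer}, and
\[
2\langle f,V_n\rangle_r\le\nu\|V_n\|_{r+\hf}^2+\nu^{-1}\|f\|_{r-\hf}^2 .
\]
The result is
\[
e^{-\lambda t}\|V_n(t)\|_r^2+\nu\int_0^te^{-\lambda u}\|V_n\|_{r+\hf}^2\,du
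\le\|V_0\|_r^2+\nu^{-1}\int_0^te^{-\lambda u}\|f\|_{r-\hf}^2\,du+M_t,
\]
with $M_t=2\sum_k\int_0^te^{-\lambda u}\langle G_kV_n,V_n\rangle_r\,dW^k$. By \eqref{e.qv} and the Burkholder--Davis--Gundy inequality,
\[
\Eb\sup_{t\le T}|M_t|\le\hf\,\Eb\sup_{t\le T}e^{-\lambda t}\|V_n\|_r^2+C\,\Eb\int_0^Te^{-\lambda t}\|V_n\|_{r+\hf}^2\,dt<\infty .
\]
Thus $M$ is a martingale, and taking expectations gives the first bound in \eqref{e.est} for $V_n$. Taking the supremum over $t\le T$ before the expectation, and letting $T\to\infty$, gives the second.

\smallskip
\noindent\textbf{Step 2: Weak limit.} The case $r=\s+\hf$ of Step 1 shows that $V_n$ is bounded in $X^{\s+1}$. A subsequence therefore converges weakly to some $V\in X^{\s+1}$. By \eqref{e.map} and It\^o's isometry, $\mathcal I$ is a continuous affine map from $X^{\s+1}$ to $L^2(\Omega\times(0,T);\Hb)$. It is thus weakly continuous, and $V=\mathcal I(V)$ almost everywhere.

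Now $\Lc V+f\in X^{\s-1}$, and $(G_kV)_k$ is square integrable on $\Omega\times(0,T)$ with values in $\ell^2(\Hb^\s)$. By Lemma~\ref{l.ito}, $V$ has a version that is continuous in $\Hb^\s$, and It\^o's formula holds for $\|V\|_r^2$ when $r\in\{\s-\hf,\s\}$. The computation of Step 1 then gives \eqref{e.est} for every solution in $X^{\s+1}$.

\smallskip
\noindent\textbf{Step 3: General data.} Solve \eqref{e.lin} with data $(P_nV_0,P_nf)$ by Step 2, and apply \eqref{e.est} to the differences. The solutions form a Cauchy sequence in $X^{r+\hf}$ and in $L^2(\Omega;C([0,T];\Hb^r))$ for every $T$. The limit satisfies \eqref{e.est}. It solves \eqref{e.lin} by \eqref{e.map}, because $r\ge2$. Uniqueness follows from \eqref{e.L2}.
\end{proof}

\subsection{The cutoff system}
Let $C_1=C_1(\s)$ be the constant in \eqref{e.Q}, and put $\rho=1/(8C_1)$. Take any $R>0$ if $s>1$, and take $R=\rho$ if $s=1$. In both cases $\nu=4C_1R$ is admissible, and we use the corresponding spaces $X^m$. Define
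\[
\pi_RV=\min\{1,R/\|V\|_\s\}\,V,\qquad \Nc_R(V)=-\Pc Q(\pi_RV,\pi_RV).
\]
The map $\pi_R$ is the nearest-point projection onto a ball of the Hilbert space $\Hb^\s$, so it is $1$-Lipschitz there. Also $\|\pi_RV\|_{\s+\hf}\le\|V\|_{\s+\hf}$. Hence \eqref{e.Q} gives
\begin{equation}\label{e.N}
\|\Nc_R(U)-\Nc_R(V)\|_{\s-1}\le\frac\nu2\|U-V\|_\s,\qquad
\|\Nc_R(V)\|_{\s-\hf}\le\frac\nu2\|V\|_{\s+\hf}.
\end{equation}

\begin{proposition}\label{p.cut}
For every $\Fc_0$-measurable $V_0\in L^2(\Omega;\Hb^\s)$, the cutoff system
\begin{equation}\label{e.cut}
dV=\big[\Lc V+\Nc_R(V)\big]dt+\sum_kG_kV\,dW^k,\qquad V(0)=V_0,
\end{equation}
has a global adapted solution $V^R\in X^{\s+\hf}$ that is continuous in $\Hb^\s$.
\end{proposition}

\begin{proof}
For $U\in X^{\s+\hf}$, let $\Phi(U)$ be the solution of \eqref{e.lin} with $f=\Nc_R(U)$. By \eqref{e.N} and Proposition~\ref{p.lin} with $r=\s$, it is continuous in $\Hb^\s$ and
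\[
\|\Phi(U)\|_{X^{\s+\hf}}^2\le\nu^{-1}\Eb\|V_0\|_\s^2+\frac14\|U\|_{X^{\s+\hf}}^2 .
\]
So $\Phi$ preserves the ball $\{U:\|U\|_{X^{\s+\hf}}^2\le2\nu^{-1}\Eb\|V_0\|_\s^2\}$, which is closed in $X^\s$ by Fatou's lemma. Proposition~\ref{p.lin} with $r=\s-\hf$ gives
\[
\|\Phi(U)-\Phi(U')\|_{X^\s}\le\nu^{-1}\|\Nc_R(U)-\Nc_R(U')\|_{X^{\s-1}}\le\hf\|U-U'\|_{X^\s}.
\]
Thus $\Phi$ has a fixed point $U$ in the ball, and we take $V^R=\Phi(U)$.
\end{proof}

\subsection{Pathwise uniqueness and removal of the cutoff}
Set
\[
\tau_R=\inf\{t\ge0:\|V^R(t)\|_\s\ge R\}.
\]
The cutoff is inactive before $\tau_R$, so $V^R$ solves \eqref{e.ito} on $[0,\tau_R]$.

\begin{proposition}\label{p.uniq}
Let $\eta$ be a stopping time. Suppose that $U(\cdot\wedge\eta)$ is adapted and continuous in $\Hb^\s$, and that $U$ solves \eqref{e.ito} on $[0,\eta]$. Then $U=V^R$ on $[0,\eta\wedge\tau_R]$.
\end{proposition}

\begin{proof}
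Let $\tau=\eta\wedge\inf\{t:\|U(t\wedge\eta)\|_\s\ge R\}$, so that $U$ solves \eqref{e.cut} on $[0,\tau]$. Put
\[
D=\mathbf 1_{[0,\tau)}(U-V^R)\in X^\s,\qquad f=\mathbf 1_{[0,\tau)}\big(\Nc_R(U)-\Nc_R(V^R)\big)\in X^{\s-1}.
\]
Let $Z$ solve \eqref{e.lin} with this $f$ and $Z(0)=0$. By \eqref{e.L2}, $Z=U-V^R$ on $[0,\tau]$. Then \eqref{e.est} with $r=\s-\hf$ and \eqref{e.N} yield
\[
\|D\|_{X^\s}\le\|Z\|_{X^\s}\le\nu^{-1}\|f\|_{X^{\s-1}}\le\hf\|D\|_{X^\s}.
\]
Hence $D=0$, and $U=V^R$ on $[0,\tau]$ by continuity. On $\{\tau<\eta\}$ we have $\|V^R(\tau)\|_\s\ge R$, so $\tau\ge\tau_R$ there. Thus $\tau\ge\eta\wedge\tau_R$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.main}]
(1) For integers $R<R'$, Proposition~\ref{p.uniq} gives $V^{R'}=V^R$ on $[0,\tau_R\wedge\tau_{R'}]$. This forces $\tau_R\le\tau_{R'}$. We may therefore define $V=V^R$ on $[0,\tau_R]$ and set
\[
\xi=\sup_R\tau_R,\qquad R_n=n+\lceil\|V_0\|_\s\rceil,\qquad \eta_n=\tau_{R_n}.
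\]
Since $R_n$ is $\Fc_0$-measurable, $\eta_n$ is a stopping time and \eqref{e.ito} holds on $[0,\eta_n]$. Since $R_n>\|V_0\|_\s$, continuity gives $\eta_n>0$ and $\|V\|_\s\le R_n$ on $[0,\eta_n]$, with equality at $\eta_n$ when $\eta_n<\infty$. Finally, $n\le R_n\in L^2(\Omega)$ and $\eta_n\uparrow\xi$. So $(V,(\eta_n),\xi)$ is a maximal pathwise solution.

By Proposition~\ref{p.uniq}, any local pathwise solution $(U,\eta)$ agrees with $V$ on each $[0,\eta\wedge\eta_n]$. As $U$ is a.s.\ bounded on $[0,\eta]$, \eqref{e.blow} gives $\eta<\xi$ on $\{\xi<\infty\}$. This proves (1).

(2) Since $\|V_0\|_\s<\rho$, the pair $(V_1,\eta_1):=(V^\rho,\tau_\rho)$ is a local pathwise solution, and $\|V_1(\eta_1)\|_\s=\rho$ on $\{\eta_1<\infty\}$. The uniqueness assertion is Proposition~\ref{p.uniq}.

It remains to extend this solution as far as possible. Put $\mu(\eta)=\Eb(1-e^{-\eta})$. Given $(V_n,\eta_n)$, consider all local pathwise solutions that extend it, and choose one, $(V_{n+1},\eta_{n+1})$, for which $\mu(\eta_{n+1})$ is within $1/n$ of the supremum. Define $V=V_n$ on $[0,\eta_n]$ and $\xi=\lim\eta_n$.

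Suppose that a local pathwise solution $(U,\eta)$ agrees with $V$ on $[0,\eta\wedge\xi)$. Then
\[
U(\cdot\wedge\eta)+V(\cdot\wedge\eta_n)-V(\cdot\wedge\eta\wedge\eta_n)
\]
is a local pathwise solution on $[0,\eta\vee\eta_n]$ that extends $(V_n,\eta_n)$. Hence $\mu(\eta\vee\eta_n)\le\mu(\eta_{n+1})+1/n$. In the limit $\mu(\eta\vee\xi)\le\mu(\xi)$, which means that $\eta\le\xi$ almost surely.
\end{proof}

\section{Remarks on the critical case}\label{s.crit}

To obtain \eqref{e.blow}, one must be able to continue the solution as long as $\|V\|_\s\le n$, for every $n$. When $s=1$, the estimates above and those of \cite{HLL} both require a small cutoff radius. The proof in \cite{HLL} takes $\xi$ to be the supremum of the lifetimes of local solutions. It does not verify \eqref{e.blow}, and it provides no way of continuing a solution that has become large.

The obstruction may be real, since the two-dimensional model of \cite{ALT} is ill-posed for large data at the critical exponent. We neither prove nor disprove \eqref{e.blow} for $s=1$. The following supplement shows that it can fail only on an event whose probability tends to zero with the data.

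\begin{proposition}
In Theorem~\ref{t.main}(2), $\Pb(\xi<\infty)\le C\,\Eb\|V_0\|_\s^2$.
\end{proposition}

\begin{proof}
Let $V=V^\rho$, $f=\Nc_\rho(V)$, and
\[
A_T=\Eb\|V_0\|_\s^2+\Eb\int_0^T\big(\nu^{-1}\|f\|_{\s-\hf}^2+\lambda\|V\|_\s^2\big)dt<\infty .
\]
The energy estimate of Proposition~\ref{p.lin}, carried out without the weight $e^{-\lambda t}$ and passed to the limit as in Step 3, gives
\[
\nu\,\Eb\int_0^T\|V\|_{\s+\hf}^2\,dt\le A_T,\qquad \Eb\sup_{t\le T}\|V\|_\s^2\le CA_T,
\]
with $C$ independent of $T$. By \eqref{e.N} and interpolation, the integrand in $A_T$ is at most $\frac\nu2\|V\|_{\s+\hf}^2+C\|V\|^2$. Since $f$ is a multiple of $\Pc Q(V,V)$, we have $\langle f,V\rangle=0$, and \eqref{e.L2} gives $\int_0^\infty\|V\|^2dt\le\|V_0\|^2$. Therefore $A_T\le C\,\Eb\|V_0\|_\s^2+\hf A_T$. Letting $T\to\infty$, we conclude that
\[
\Pb(\xi<\infty)\le\Pb(\tau_\rho<\infty)\le\rho^{-2}\,\Eb\sup_{t\ge0}\|V\|_\s^2\le C\,\Eb\|V_0\|_\s^2 .\qedhere
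\]
\end{proof}

\appendix

\section{Auxiliary lemmas}\label{s.aux}

Nonzero frequencies have length at least $2\pi$, so $|j+p|\le|j||p|$. The Cauchy--Schwarz inequality and $\s>3$ give
\begin{equation}\label{e.l1}
\sum_p|\widehat f_p|\le C_\s\|f\|_{\s-\frac32},\qquad \sum_p|p|^{\s+1}|\widehat f_p|\le C_\s\|f\|_{\s+3}.
\end{equation}

\begin{lemma}\label{l.prod}
Let $0\le m\le\s+1$. For $f,g,b$ with zero mean and $U,V\in\Hb$,
\begin{gather}
\|b\cdot\nabla V\|_m\le C_\s\|b\|_{\s+3}\|V\|_{m+1},\label{e.B}\\
\|fg\|_m\le C_\s\big(\|f\|_m\|g\|_{\s-\frac32}+\|f\|_{\s-\frac32}\|g\|_m\big),\label{e.tame}\\
\|Q(U,V)\|_{\s-1}\le C_1\|U\|_\s\|V\|_\s,\qquad \|Q(V,V)\|_{\s-\hf}\le C_1\|V\|_\s\|V\|_{\s+\hf},\label{e.Q}
\end{gather}
where $C_1$ depends only on $\s$. Moreover, $B_kV$ and $Q(U,V)$ are even in $z$ and have zero mean.
\end{lemma}

\begin{proof}
The first two bounds follow from Young's convolution inequality and \eqref{e.l1}. For \eqref{e.B} use $|j+p|^m\le|j|^m|p|^m$, and for \eqref{e.tame} use $|j+p|^m\le2^m(|j|^m+|p|^m)$.

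The function $w=-\int_0^z\nabla_h\cdot U$ is periodic because $\nabla_h\cdot\overline U=0$, and it is odd in $z$. It thus has no modes with $j_3=0$, and $|\widehat w_j|\le|j||\widehat U_j|$. Now apply \eqref{e.tame} to $Q(U,V)=(U,w)\cdot\nabla V$ with $m=\s-1$ and $m=\s-\hf$. The last assertion holds because $b_k$ and $(U,w)$ are divergence-free, with even horizontal and odd vertical components.
\end{proof}

The next lemma is the standard It\^o formula for the square of the norm \cite{KR}, \cite[Theorem 4.2.5]{LR}, stated for the Gelfand triple $\Hb^{r+1}\subset\Hb^r\subset\Hb^{r-1}$.

\begin{lemma}\label{l.ito}
Let $r\ge1$, and let $V_0\in L^2(\Omega;\Hb^r)$ be $\Fc_0$-measurable. Let $Y$ and $(Z_k)_k$ be progressively measurable and square integrable on $\Omega\times(0,T)$, with values in $\Hb^{r-1}$ and $\ell^2(\Hb^r)$ respectively. Suppose that
\[
V(t)=V_0+\int_0^tY\,du+\sum_k\int_0^tZ_k\,dW^k
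\]
belongs to $L^2(\Omega\times(0,T);\Hb^{r+1})$. Then $V$ is a.s.\ continuous in $\Hb^r$, $\Eb\sup_{t\le T}\|V\|_r^2<\infty$, and
\[
d\|V\|_r^2=\Big(2\langle Y,V\rangle_r+\sum_k\|Z_k\|_r^2\Big)dt+2\sum_k\langle Z_k,V\rangle_r\,dW^k .
\]
\end{lemma}

\section{Commutator estimates}\label{s.comm}

In this appendix $r\in\{\s-\hf,\s,\s+\hf\}$, and $V\in\Hb$ is a trigonometric polynomial. The field $b=(b^h,b^3)\in H^{\s+3}$ is divergence-free with zero mean. We write $B=b\cdot\nabla$ and $K=[\LL^{2r},B]$. The first lemma is all that is needed when $s>1$.

\begin{lemma}\label{l.K}
$KV$ has zero mean, and $\|KV\|_{\hf-r}\le C_\s\|b\|_{\s+3}\|V\|_{r+\hf}$.
\end{lemma}

\begin{proof}
The mean vanishes because $b$ is divergence-free. For $l\ne0$,
\[
\widehat{KV}_l=i\sum_{j+p=l}(\widehat b_p\cdot j)\big(|l|^{2r}-|j|^{2r}\big)\widehat V_j .
\]
From $|l|\le|p||j|$ and $|j|\le|p||l|$ we get $\max(|j|,|l|)^2\le|p||j||l|$. By the mean value theorem,
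\[
\big||l|^{2r}-|j|^{2r}\big|\le2r|p|\max(|j|,|l|)^{2r-1}\le2r|p|\big(|p||j||l|\big)^{r-\hf}.
\]
Therefore
\[
|l|^{\hf-r}|\widehat{KV}_l|\le2r\sum_{j+p=l}|p|^{r+\hf}|\widehat b_p|\,|j|^{r+\hf}|\widehat V_j| .
\]
Since $r+\hf\le\s+1$, Young's inequality and \eqref{e.l1} finish the proof.
\end{proof}

\begin{lemma}\label{l.KK}
Assume \eqref{e.b}. For every $\varepsilon>0$ there is $C$, independent of $V$, such that
\[
\sum_k\langle B_kV,K_kV\rangle\le\varepsilon\|V\|_{r+\hf}^2+C\|V\|_r^2 .
\]
\end{lemma}

\begin{proof}
The left side is a quadratic form in $(b_k)\in\ell^2(H^{\s+3})$. By \eqref{e.B} and Lemma~\ref{l.K}, the underlying bilinear form has norm at most $C_\s\|V\|_{r+\hf}^2$. If $n$ is large, independently of $V$, then replacing $(b_k)$ by $(P_nb_1,\dots,P_nb_n,0,\dots)$ changes the left side by at most $\varepsilon\|V\|_{r+\hf}^2$. So it suffices to prove $|\langle BV,KV\rangle|\le C\|V\|_r^2$ for a single trigonometric polynomial $b$.

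Since $K$ is symmetric and $B$ is skew-symmetric, $2\langle BV,KV\rangle=\langle[K,B]V,V\rangle$. With $e_j=e^{ij\cdot x}$,
\[
[K,B]e_j=-\sum_{p,q}(\widehat b_p\cdot j)\big(\widehat b_q\cdot(j+p)\big)\big(|j+p+q|^{2r}-2|j+p|^{2r}+|j|^{2r}\big)e_{j+p+q},
\]
where $p,q$ run over the finite spectrum of $b$. By Taylor's formula, the coefficient in this sum is
\[
2r|j|^{2r-2}(\widehat b_p\cdot j)(\widehat b_q\cdot j)\,j\cdot(q-p)+O(|j|^{2r}).
\]
The leading term changes sign when $p$ and $q$ are exchanged, so it sums to zero. Also $|j|\le C|j+p+q|$ whenever $j+p+q\ne0$. Hence
\[
|\langle[K,B]V,V\rangle|\le C\sum_{p,q}\sum_j|j|^r|\widehat V_j|\,|j+p+q|^r|\widehat V_{j+p+q}|\le C\|V\|_r^2 .\qedhere
\]
\end{proof}

\begin{lemma}\label{l.Q}
$\|\Qb BV\|_{r-\hf}\le C_\s\big(\|\partial_zb^h\|_{\s-\frac32}\|V\|_{r+\hf}+\|b\|_{\s+3}\|V\|_r\big)$.
\end{lemma}

\begin{proof}
Write $BV^i=\nabla\cdot(bV^i)$ and average in $z$. This gives
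\[
\nabla_h\cdot\overline{BV}=\sum_{i,m=1}^2\partial_i\partial_m\overline{b^mV^i}
=\nabla_h\cdot\overline{V\cdot\nabla_hb^h+b^h\,\nabla_h\cdot V}.
\]
Because $\nabla_h\cdot\overline V=0$, we may replace $b^h$ by $\widetilde b=b^h-\overline{b^h}$ in the last term. Thus
\[
\Qb BV=\Qb\big(V\cdot\nabla_hb^h+\widetilde b\,\nabla_h\cdot V\big).
\]
Now apply \eqref{e.tame} with $m=r-\hf$, and use $\|\widetilde b\|_{\s-\frac32}\le\|\partial_zb^h\|_{\s-\frac32}$ and $\s-\hf\le r$.
\end{proof}

\end{document}
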